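\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Han}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gate}{\mathfrak{g}}
\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Dehn functions of handlebody groups]{The Dehn functions of handlebody groups with marked points and spots}
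\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Dehn function of the mapping class group of every handlebody with marked points and spots. It is exponential in genus at least $3$, and in genus $2$ as soon as there are two marked points or spots. In all other cases it is quadratic, unless the group is virtually free.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a handlebody of genus $g$ whose boundary carries $n$ marked points and $b$ marked disks, called \emph{spots}. The subject of this article is the \emph{handlebody group} $\Han_{g,n}^b$, the group of isotopy classes of orientation preserving homeomorphisms of $V$ which fix the marked points and the spots pointwise. We omit the indices $n$ and $b$ when they are zero. The whole family is needed even for the study of $\Han_g$, since the stabilizer of a system of disks is assembled from the groups of the spotted handlebodies obtained by cutting along it.

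Mapping class groups of surfaces satisfy a quadratic isoperimetric inequality \cite{Mo1}. For handlebody groups the answer depends on the genus. Hamenst\"adt and Hensel proved that the Dehn function of $\Han_g$ is at most exponential \cite{HH2}. In \cite{HH3} they showed that it is exponential for $\Han_g$ and $\Han_{g,1}$ if $g\geq 3$, while $\Han_2$ acts geometrically on a $\mathrm{CAT}(0)$ cube complex and so has quadratic Dehn function. Chesser \cite{Ch} later showed that $\Han_2$ is hierarchically hyperbolic. See \cite[Section~2]{AHHW} for a recent account. These results do not locate the passage from quadratic to exponential behavior within the family $\Han_{g,n}^b$. Our main result does so, and shows that no intermediate growth occurs.

\begin{theorem}\label{thm:main}
For all $g,n,b\geq 0$, the Dehn function of $\Han_{g,n}^b$ is
\begin{enumerate}[i)]
\item exponential if $g\geq 3$, or if $g=2$ and $n+b\geq 2$,
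\item linear if $3g-3+n+2b\leq 1$,
\item quadratic in all remaining cases.
\end{enumerate}
\end{theorem}

Part i) is a short deduction from \cite{HH2,HH3}. We observe that the loops constructed in \cite{HH3} already exist in $\Han_2^2$, and we use general facts about group extensions. Most of the article is spent on the following upper bounds.

\begin{theorem}\label{thm:quadratic}
The groups $\Han_{1,n}$, for every $n$, and the group $\Han_{2,1}$ satisfy a quadratic isoperimetric inequality.
\end{theorem}

The method used for $\Han_2$ cannot prove this. Indeed, $\Han_{2,1}$ contains the fundamental group of the mapping torus of a Dehn twist of a closed surface, and so it is not a $\mathrm{CAT}(0)$ group by work of Kapovich and Leeb \cite{KL}. Nor is the bound a formal consequence of the Birman exact sequence, since it fails for $\Han_{2,2}$.

For handlebodies without marked points we obtain the following.

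\begin{corollary}\label{cor:stabilizers}
Let $g\geq 2$. The stabilizer in $\Han_g$ of a system of disjoint, non-isotopic essential disks has exponential Dehn function if some complementary handlebody has genus at least $3$, or has genus $2$ and at least two spots. Otherwise its Dehn function is quadratic.
\end{corollary}

The exponential cases are treated in Section~\ref{sec:exponential}. Section~\ref{sec:genus1} deals with genus $1$. There we order the lifts of meridians to an infinite cyclic cover. This is a periodic version of the lattice of cut-curves of Bessis \cite{Bes} and Crisp--McCammond, compare \cite{HaHu}. We use the order to convert the gate maps of the surface mapping class group into fillings inside the handlebody group.

The group $\Han_{2,1}$ takes three steps. In Section~\ref{sec:stabilizer} we use the genus $1$ results to treat the preimage in $\Han_{2,1}$ of a meridian stabilizer in $\Han_2$. The use of medians for filling loops there goes back to Bowditch \cite{Bo}. In Section~\ref{sec:waves} we derive length estimates from the analysis of waves in \cite{HH3}. In Section~\ref{sec:model} we combine these estimates with ladders in the sense of Mitra \cite{Mi} to decompose an arbitrary loop into pieces that can be filled.

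\section{Preliminaries}

\subsection{Handlebody groups}
We write $\Mcg(S)$ for the pure mapping class group of a surface $S$, and we treat marked points as punctures. Restriction to the boundary embeds each handlebody group in such a group. A \emph{meridian} is an essential simple closed curve which bounds a disk in the handlebody.

Let $S_{g,n}$ be the surface of genus $g$ with $n$ punctures. Point-pushing maps and twists about spots extend to the handlebody (compare \cite{HH1}). Hence there are exact sequences
\begin{gather}
1\to\pi_1(S_{g,n})\to\Han_{g,n+1}\to\Han_{g,n}\to 1,\label{eq:birman}\\
1\to\ZZ^b\to\Han_{g,n}^b\to\Han_{g,n+b}\to 1,\label{eq:capping}
\end{gather}
whenever the surface belonging to the quotient has negative Euler characteristic. The second extension is central. Its Euler class is bounded, because each of its components comes from the action on the circle of geodesic rays issuing from a puncture (see also \cite[Proposition~6.4]{FK}). A central extension with bounded Euler class is quasi-isometric to the direct product \cite{Ge}. Thus
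\begin{equation}\label{eq:spots}
\Han_{g,n}^b\text{ is quasi-isometric to }\Han_{g,n+b}\times\ZZ^b.
\end{equation}

\subsection{Dehn functions}
The \emph{Dehn function} of a finitely presented group assigns to $L$ the largest area of an edge loop of length at most $L$ in the Cayley complex. Its growth type is invariant under quasi-isometry. The Dehn function of a direct product is at least that of each factor, and at most their sum plus a quadratic term.

The words \emph{bounded} and \emph{close} refer to constants which depend only on the group and on the constants implicit in the hypotheses of the statement at hand. We write $A\preceq B$ if $A\leq CB+C$ for such a constant $C$. A map is \emph{Lipschitz} if it sends close points to close points. A \emph{path} is a finite sequence in which consecutive points are close.

In a space quasi-isometric to a finitely presented group, we measure the area of a loop by mapping it to the group and joining consecutive points by fixed geodesics. Area is subadditive when a loop is cut into pieces, and loops of bounded length have bounded area.

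\begin{lemma}\label{lem:triangles}
Suppose that any two points $x,y$ of a subset $M$ of such a space are joined by a chosen path of length $\preceq d(x,y)$. If every triangle of chosen paths with perimeter $L$ has area $\preceq L^2$, then so does every loop of length $L$ in $M$.
\end{lemma}
\begin{proof}
Halve the loop repeatedly and join the endpoints of each segment by the chosen path. The $k$-th step produces about $2^k$ triangles of perimeter $\preceq 2^{-k}L$. Now sum over $k\leq\log_2L$.
\end{proof}

\subsection{Subsurface projections}
Let $S=S_{g,n}$ with $3g-3+n\geq 2$. A \emph{domain} is a connected essential subsurface $Y$ other than a pair of pants. Annuli and $S$ itself are allowed. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$, and it then has a projection $\pi_Y$ to the curve graph $\cC(Y)$. We fix a filling system of curves $\mu$ and put $\pi_Y(x)=\pi_Y(x\mu)$ for $x\in\Mcg(S)$. As usual, $d_Y$ is the diameter of the union of two projections.

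The graphs $\cC(Y)$ are uniformly hyperbolic, and $d_Y$ is bounded in terms of intersection number \cite{MM1,MM2}. For the annulus about a curve $\gamma$, algebraic intersection of arcs in the annular cover identifies $\cC(Y)$ with $\ZZ$, up to bounded additive error. We write $\tw_\gamma$ for the resulting coordinate and $d_\gamma$ for the distance. Up to bounded error, the $k$-th power of the Dehn twist shifts $\tw_\gamma$ by $k$. Also up to bounded error, relative projections of curves in a subsurface may be computed within that subsurface.

For a nonempty set $A\subset\Mcg(S)$, let $\hull_Y(A)$ be the union of all geodesics between points of $\pi_Y(A)$. Put $[t]_R=t$ if $t\geq R$ and $[t]_R=0$ otherwise. We use the following results.
\begin{enumerate}[(S1)]
\item For every large $R$, the word metric satisfies $d(x,y)\preceq\sum_Y[d_Y(x,y)]_R\preceq d(x,y)$. Any two elements are joined by a \emph{hierarchy path}, which projects to a uniform unparametrized quasi-geodesic in every $\cC(Y)$ \cite{MM2}.
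\item There is $R_0$ with the following property. If $d_Y(x,y)>R_0$ and a component $\gamma$ of $\partial Y$ cuts a domain $Y'$, then $\pi_{Y'}(\gamma)$ is close to $\hull_{Y'}\{x,y\}$. This is the bounded geodesic image theorem \cite{MM2} if $Y\subset Y'$, and Behrstock's inequality \cite{Beh} otherwise. We take $R_0$ larger than all $\diam\pi_Y(x)$ and large enough for (S1).
\item For all nonempty $A\subset\Mcg(S)$ and all $x$ there is a \emph{gate} $\gate_A(x)\in\Mcg(S)$ such that, for every $Y$, the set $\pi_Y(\gate_A(x))$ is close to the nearest point projection of $\pi_Y(x)$ to $\hull_Y(A)$. The constant does not depend on $A$ \cite[Lemmas~5.5 and~6.2]{BHS}.
\item Stabilizers of multicurves are undistorted. If $c$ is in the orbit of a curve $a\in\mu$ and $m\in\Mcg(S)$, then there is an element $z(c,m)$ which maps $a$ to $c$, such that $d_Y(z(c,m),m)$ is bounded for all $Y$ not cut by $c$ \cite{MM2}, \cite[Section~2]{BM}.
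\end{enumerate}

\section{Exponential Dehn functions}\label{sec:exponential}

\begin{lemma}\label{lem:birman}
Let $g\geq 2$. The Dehn function of $\Han_{g,n+1}$ is at least that of $\Han_{g,n}$. If the latter is at most exponential, then so is the former.
\end{lemma}
\begin{proof}
The kernel $F$ in \eqref{eq:birman} is non-elementary hyperbolic. By a theorem of Mosher \cite{Mo2}, the projection $x\mapsto\bar x$ therefore has a Lipschitz section $s$, and we may assume $s(1)=1$. A loop in $\Han_{g,n}$ can be lifted by $s$, filled, and projected back. This gives the first claim.

Let $(x_i)$ be an edge loop of length $L$ in $\Han_{g,n+1}$ based at $1$, and put $v_i=s(\bar x_i)^{-1}x_i\in F$. Then $v_{i+1}=y_i^{-1}v_iy_if_i$, where $y_i$ and $f_i\in F$ range over finite sets. So the lengths $|v_i|$ in $F$ are at most exponential in $L$. Join $s(\bar x_i)$ to $x_i$ by a shortest word for $v_i$ in $F$. The quadrilateral between two consecutive such paths has area $\preceq|v_i|$: move $y_i$ through the word letter by letter, and fill the remaining loop in the hyperbolic group $F$. What is left is the loop $(s(\bar x_i))$, which we fill by applying $s$ to a filling of $(\bar x_i)$.
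\end{proof}

The next proof is the construction of \cite[Section~3]{HH3}, carried out before the third handle is attached.

\begin{proposition}\label{prop:lower}
The Dehn function of $\Han_2^2$ is at least exponential.
\end{proposition}
\begin{proof}
Let $x,y,z$ be a basis of the free group $F_3$. Define automorphisms $A\colon z\mapsto xz$, $B\colon z\mapsto zy$ and $T\colon x\mapsto x^2y,\ y\mapsto xy$, which fix the basis elements not mentioned. Bridson and Vogtmann showed that the area of the trivial word $[T^kAT^{-k},B]$ in $\Out(F_3)$ grows exponentially in $k$ (\cite{BV}, see \cite[Theorem~3.2]{HH3}).

Write the genus $2$ handlebody as $S\times[0,1]$, where $S$ is a one-holed torus with fundamental group $\langle x,y\rangle$. The curve $\partial S\times\{\frac12\}$ divides the boundary into halves $S^+$ and $S^-$. Place a spot $D^\pm$ in $S^\pm\cap(\partial S\times[0,1])$. Gluing $D^+$ to $D^-$ gives a homomorphism $\Han_2^2\to\Out(F_3)$. Here $z$ is represented by a loop which runs inside $\partial S\times[0,1]$ to $D^+$ and returns from $D^-$.

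Let $\alpha$ slide $D^+$ around a loop in $S^+$, and let $\beta$ slide $D^-$ around a loop in $S^-$. For suitable loops they induce $A$ and $B$. A product map $\tau=t\times\mathrm{id}$, where $t$ is the identity on $\partial S$, induces $T$. On the boundary, $\tau^k\alpha\tau^{-k}$ is supported in $S^+$ and $\beta$ in $S^-$. Hence $[\tau^k\alpha\tau^{-k},\beta]$ is trivial in $\Han_2^2$. Its length is linear in $k$. Its area is at least exponential, because a homomorphism increases area by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~i)]
By \eqref{eq:spots} we may replace spots by marked points. The upper bound follows by Lemma~\ref{lem:birman} from the one for $\Han_g$ in \cite{HH2}. The lower bound follows by the same lemma from \cite[Theorem~1.1]{HH3} if $g\geq 3$, and from Proposition~\ref{prop:lower} if $g=2$.
\end{proof}

\section{Meridian graphs in genus $1$}\label{sec:genus1}

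In this section $n\geq 2$, $S=S_{1,n}$ and $G=\Han_{1,n}$, and all meridians are understood to be non-separating. These are the curves which become the meridian of the solid torus when the punctures are filled in. Fix a meridian $a\in\mu$. By \eqref{eq:birman}, an element $x\in\Mcg(S)$ lies in $G$ exactly if $xa$ is a meridian.

Let $K$ be the graph whose vertices are the meridians and whose edges record disjointness. We call a domain \emph{avoidable} if some meridian does not cut it.

\subsection{Joins of meridians}
Fix a complete hyperbolic metric of finite area on $S$. We represent curves by geodesics, annuli by their core geodesics, and other domains by subsurfaces with geodesic boundary. Let $\hat S$ be the infinite cyclic cover to which the meridians lift. It is a punctured cylinder with a left and a right end. Let $\Delta$ be the generator of the deck group which moves to the right. Avoidable domains lift homeomorphically to $\hat S$, and we take their lifts to be closed sets.

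Projections to a domain are defined in the cover associated with it, and for avoidable $Y$ this cover factors through $\hat S$. Hence:
\begin{equation}\label{eq:disjoint}
\parbox{0.85\textwidth}{If two simple closed curves in $S$ have closed lifts to $\hat S$ which do not cross, and which cut the same lift of $Y$, then their projections to $Y$ are close.}
\end{equation}

Let $\cL$ be the set of simple closed geodesics in $\hat S$ which separate the two ends. For $c\in\cL$ let $U(c)$ be its closed left side, and write $c\leq c'$ if $U(c)\subset U(c')$. In this case let $|c,c'|$ be the number of punctures between the two curves. It is additive along chains, it is positive unless $c=c'$, and $|c,\Delta c|=n$.

An element $c\in\cL$ is a lift of a meridian exactly if $c\leq\Delta c$, and we then denote the meridian by the same letter. Two meridians are disjoint or equal exactly if they have lifts with $c\leq c'\leq\Delta c$.

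Let $W$ be a connected union of finitely many \emph{pieces}, each of which is a set $U(c)$ or a lift of an avoidable domain, with at least one of the first kind. As $\hat S$ is planar, exactly one boundary curve of a thin regular neighborhood of $W$ separates $W$ from the right end. Let $\partial_+W\in\cL$ be its geodesic representative.

\begin{lemma}\label{lem:boundary}
Let $\tilde Y$ be a lift of an avoidable domain.
\begin{enumerate}[i)]
\item We have $\partial_+U(c)=c$, and $W\subset W'$ implies $\partial_+W\leq\partial_+W'$.
\item If $\tilde Y$ is contained in $W$ or disjoint from $W$, then $\partial_+W$ does not cut it.
\item If $\partial_+W$ cuts $\tilde Y$, then so does a boundary curve of one of the pieces. No such curve crosses $\partial_+W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Disjoint curves have disjoint or equal geodesic representatives, and for curves separating the ends their order is preserved. This gives i), ii) and the last claim. The curve $\partial_+W$ is homotopic into the union of the boundary curves of the pieces. If none of these geodesics cuts $\tilde Y$, their union can be homotoped off $\tilde Y$. This proves iii).
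\end{proof}

By i), the curve $e\vee e'=\partial_+(U(e)\cup U(e'))$ is the least upper bound of $e$ and $e'$ in $\cL$.

\begin{lemma}\label{lem:join}
Let $e,e'\in\cL$ be lifts of meridians.
\begin{enumerate}[i)]
\item The join $e\vee e'$ is a lift of a meridian. If this meridian cuts an avoidable domain $Y$, then one of $e,e'$ cuts $Y$ and has projection close to $\pi_Y(e\vee e')$.
\item If $e\leq e'$, then the curves $e\vee\Delta^{-k}e'$, $k\geq 0$, trace out an edge path from $e'$ to $e$ in $K$. They equal $e$ for $k\geq|e,e'|$.
\item Two meridians have distance at most $r$ in $K$ exactly if they have lifts with $c\leq c'\leq\Delta^rc$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e\vee e'\leq\Delta e\vee\Delta e'=\Delta(e\vee e')$. The rest of i) follows from Lemma~\ref{lem:boundary}~iii) and \eqref{eq:disjoint}.

Put $f_k=e\vee\Delta^{-k}e'$. Then $f_{k+1}\leq f_k\leq\Delta f_{k+1}$, and $f_k=e$ for large $k$. Since $f_{k+1}=e\vee\Delta^{-1}f_k$, the sequence decreases strictly until it reaches $e$. This proves ii), and it shows that $K$ is connected. In iii), one direction follows by induction along an edge path, and the other from ii).
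\end{proof}

\subsection{Filling loops}
We describe elements of $G$ by a meridian together with projections to avoidable domains.

\begin{lemma}\label{lem:unique}
Let $x,y\in G$. If $d_K(xa,ya)$ is bounded and $d_Y(x,y)$ is bounded for all avoidable $Y$, then $x$ and $y$ are close in $G$.
\end{lemma}
\begin{proof}
If $Y$ is not avoidable, then $\pi_Y$ is defined on all of $K$ and is Lipschitz. So $d_Y(x,y)$ is bounded for every $Y$. By (S1), $x^{-1}y$ lies in a fixed finite set.
\end{proof}

Call a pair $(c,m)$ of a meridian and an element of $\Mcg(S)$ \emph{compatible} if $d_Y(c,m)$ is bounded for all avoidable $Y$ cut by $c$. In this case the element $z(c,m)\in G$ from (S4) has projection close to that of $m$ in \emph{every} avoidable domain. The next proposition provides meridians which are compatible with gates.

\begin{proposition}\label{prop:rho}
For finite sets $A\subset\Mcg(S)$ containing $1$, there are order preserving maps $\rho_A\colon\cL\to\cL$ which commute with $\Delta$ and have the following properties.
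\begin{enumerate}[i)]
\item The curve $\rho_{\{1\}}(c)$ is the largest lift of $a$ which is $\leq c$. If $A\subset A'$, then $\rho_A(c)\leq\rho_{A'}(c)\leq c$.
\item If $x\in G$ and $c$ is a lift of $xa$, then $(\rho_A(c),\gate_A(x))$ is compatible, with a constant independent of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cY$ be the finite set of avoidable domains $Y$ with $\diam\pi_Y(A)>R_0$. Given $c$, let $\tilde a$ be the largest lift of $a$ with $\tilde a\leq c$. Take the union of $U(\tilde a)$ with all lifts of members of $\cY$ that are contained in $U(c)$. All but finitely many of these lifts lie in $U(\tilde a)$. Let $W$ be the component of the union which contains $U(\tilde a)$, and put $\rho_A(c)=\partial_+W$.

The set $W$ lies in $U(c)$, grows with $c$ and with $A$, and depends equivariantly on $c$. By Lemma~\ref{lem:boundary}~i), this proves everything except ii). In particular, $\rho_A$ sends lifts of meridians to lifts of meridians.

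Suppose that $e=\rho_A(c)$ cuts a lift $\tilde Y$ of an avoidable domain $Y$. By Lemma~\ref{lem:boundary}~iii) and \eqref{eq:disjoint}, $\pi_Y(e)$ is close to $\pi_Y(\gamma)$, where $\gamma$ is $a$ or a boundary curve of a member of $\cY$. By (S2), $\pi_Y(e)$ is therefore close to $\hull_Y(A)$. If $Y\notin\cY$, this hull has bounded diameter and we are done.

Now let $Y\in\cY$. The lift $\tilde Y$ does not lie to the right of $c$, since $e\leq c$. It does not lie in $U(c)$ either, since it would then be contained in $W$ or disjoint from $W$. So $c$ cuts $\tilde Y$, and $\pi_Y(e)$ is close to $\pi_Y(x)$ by \eqref{eq:disjoint}. It follows that $\pi_Y(x)$ is close to $\hull_Y(A)$, and hence to $\pi_Y(\gate_A(x))$.
\end{proof}

\begin{proposition}\label{prop:combing}
Let $1=w_0,w_1,\dots,w_J\in\Mcg(S)$ be such that $d_Y(w_j,w_{j+1})$ is bounded for all $j$ and all avoidable $Y$. Then every $x\in G$ which occurs in this sequence is joined to $1$ by a path $\eta_x$ in $G$ of length $\preceq J+d_K(a,xa)$. If two such elements $x,x'$ are close in $G$, then the loop formed by $\eta_x$ and $\eta_{x'}$ has area $\preceq J+d_K(a,xa)$.
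\end{proposition}
\begin{proof}
Let $A_j=\{w_0,\dots,w_j\}$ and let $c$ be a lift of $xa$. Put $e_j=\rho_{A_j}(c)$ and $m_j=\gate_{A_j}(x)$ for $j\leq J$, and put $e_{J+1}=c$, $m_{J+1}=x$. Then $e_0\leq\dots\leq e_{J+1}$. By Lemma~\ref{lem:join}~iii), the numbers $N_j=|e_j,e_{j+1}|$ satisfy
\begin{equation}\label{eq:rank}
\sum_jN_j=|e_0,c|\leq n\,d_K(a,xa).
\end{equation}

For avoidable $Y$, the hulls of $A_j$ and $A_{j+1}$ in $\cC(Y)$ have bounded Hausdorff distance. So $d_Y(m_j,m_{j+1})$ is bounded. This also holds for $j=J$, because $x\in A_J$. Thus both $(e_j,m_j)$ and $(e_{j+1},m_j)$ are compatible. By Lemma~\ref{lem:join}~i), so is $(e_j\vee\Delta^{-k}e_{j+1},m_j)$ for every $k$. Define
\[ z_{j,k}=z(e_j\vee\Delta^{-k}e_{j+1},m_j),\qquad 0\leq j\leq J,\quad k\geq 0. \]
These elements do not depend on the choice of the lift $c$, and they are constant in $k$ for $k\geq N_j$.

By Lemma~\ref{lem:unique}, $z_{j,k}$ is close to $z_{j,k+1}$, and $z_{j,0}$ is close to $z_{j+1,N_{j+1}}$. Likewise $z_{0,N_0}$ is close to $1$, and $z_{J,0}$ is close to $x$. Letting $k$ run from $N_j$ down to $0$ for $j=0,\dots,J$ in turn gives the path $\eta_x$. Its length is as claimed by \eqref{eq:rank}.

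Let $x'$ be close to $x$, and mark its data with primes. Choose lifts with $c\leq c'\leq\Delta^rc$ for a bounded $r$. The maps $\rho_{A_j}$ and the join preserve these inequalities, so $d_K(z_{j,k}a,z'_{j,k}a)\leq r$. Also $d_Y(m_j,m'_j)$ is bounded for all $Y$. By Lemma~\ref{lem:unique}, $z_{j,k}$ is close to $z'_{j,k}$ for all $j,k$. This cuts the loop into $\preceq\sum_j(1+N_j+N'_j)$ loops of bounded length.
\end{proof}

\begin{theorem}\label{thm:genus1}
The group $G=\Han_{1,n}$ satisfies a quadratic isoperimetric inequality. For every large $R$ its word metric satisfies
\begin{equation}\label{eq:distance}
d_G(x,y)\preceq d_K(xa,ya)+\sum_{Y\text{ avoidable}}[d_Y(x,y)]_R\preceq d_G(x,y).
\end{equation}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:combing} to the vertices of a loop of length $L$ based at $1$. The paths $\eta_x$ cut it into $L$ loops of area $\preceq L$.

The second inequality in \eqref{eq:distance} follows from (S1). For the first, assume $x=1$ and follow a hierarchy path from $w_0=1$ to $y$. Let $w_{j+1}$ be the first point after $w_j$ with $d_Y(w_j,w_{j+1})\geq R'$ for some avoidable $Y$. If there is none, finish with $w_J=y$. If $R'$ is large compared to $R$, then a domain $Y$ responsible for $k\geq 1$ of these steps has $d_Y(1,y)\geq kR$. So $J-1$ is at most the sum in \eqref{eq:distance}, and Proposition~\ref{prop:combing} gives the claim.
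\end{proof}

\subsection{Medians for two marked points}
We recall a result of Kent, Leininger and Schleimer \cite[Section~7]{KLS}. Let $\gamma$ be an essential curve on a hyperbolic surface, and add a puncture. The curves which become $\gamma$ when this puncture is forgotten, joined by edges when they are disjoint, form a tree. It is equivariantly isomorphic to the Bass--Serre tree of $\gamma$. In particular, $K$ is a tree if $n=2$.

\begin{lemma}\label{lem:median}
There is a Lipschitz map $\med\colon\Han_{1,2}\times\Han_{1,2}\times\Han_{1,2}\to\Han_{1,2}$ such that $z=\med(x,y,w)$ has the following properties. The meridian $za$ lies on the geodesic from $xa$ to $ya$ in $K$. For every avoidable $Y$, the set $\pi_Y(z)$ is close to $\hull_Y\{x,y\}$. If $w\in\{x,y\}$, then $z$ is close to $w$.
\end{lemma}
\begin{proof}
Let $c$ be the median of $xa,ya,wa$ in the tree $K$, and suppose that $c$ cuts an avoidable domain $Y$. The path of Lemma~\ref{lem:join}~ii) between any two of the three meridians passes through $c$. By part i) of that lemma, $\pi_Y(c)$ is close to the projection of one member of each pair. So it is close to two of $\pi_Y(x),\pi_Y(y),\pi_Y(w)$. Hence $(c,\gate_{\{x,y\}}(w))$ is compatible. Put $\med(x,y,w)=z(c,\gate_{\{x,y\}}(w))$ and apply Lemma~\ref{lem:unique}.
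\end{proof}

\section{The extension of a meridian stabilizer}\label{sec:stabilizer}

From now on $\Sigma$ is the boundary of the genus $2$ handlebody and $p\in\Sigma$ is the marked point. Let $\beta\subset\Sigma$ be a non-separating meridian. Let $\Gamma<\Han_2$ be the subgroup which preserves $\beta$ and each of its sides, and let $E<\Han_{2,1}$ be the preimage of $\Gamma$.

\begin{theorem}\label{thm:E}
The group $E$ satisfies a quadratic isoperimetric inequality.
\end{theorem}

Forgetting $p$ and cutting along $\beta$ defines a homomorphism $E\to\Han_{1,2}$, which we write as $x\mapsto\bar x$. The group $E$ acts on the tree of curves in $\Sigma-p$ which become $\beta$ when $p$ is forgotten, and the quotient is a loop. So $E$ is an HNN extension. We call the cosets of the vertex group \emph{blocks} and the cosets of the edge groups \emph{walls}, and we give them the word metrics of these groups. An edge of the tree determines a wall in each of the two adjacent blocks. These two walls are parallel at distance one, and we identify them.

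The vertex group belonging to a curve $\beta_0$ is a central extension of $\Han_{1,3}$ by the twist about $\beta_0$. The coordinate $\tw_{\beta_0}$ is Lipschitz, and it maps each coset of the twist group quasi-isometrically onto $\ZZ$, with uniform constants. Together with the quotient map, it therefore gives a quasi-isometry from the block to $\Han_{1,3}\times\ZZ$. By Theorem~\ref{thm:genus1}, blocks satisfy a quadratic isoperimetric inequality.

For the same reason, if $W$ is the wall of the edge $\{\beta_0,\beta_1\}$, the Lipschitz map
\[ E\to\Han_{1,2}\times\ZZ\times\ZZ,\qquad x\mapsto(\bar x,\tw_{\beta_0}(x),\tw_{\beta_1}(x)) \]
restricts to a uniform quasi-isometry on $W$. For $x,y\in W$ and $w\in E$, let $\med_W(x,y,w)$ be a point of $W$ whose first coordinate is $\med(\bar x,\bar y,\bar w)$ and whose other two coordinates are close to the medians of those of $x,y,w$. It is Lipschitz in all three arguments.

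\begin{lemma}\label{lem:walls}
Let $W_1,W_2$ be walls of one block, let $x_i,y_i\in W_i$, and let $w\in E$. If $d(x_1,x_2)\leq N$ and $d(y_1,y_2)\leq N$ in the block, then the points $z_i=\med_{W_i}(x_i,y_i,w)$ have distance $\preceq N$ in the block.
\end{lemma}
\begin{proof}
This is clear if $W_1=W_2$. So let the walls belong to distinct edges $\{\beta_0,\beta_1\}$ and $\{\beta_0,\beta_2\}$. After a translation, the block is the vertex group itself. Moving $x_2$ and $y_2$ by a distance $\preceq N$ inside $W_2$, we may assume that $\bar x_1=\bar x_2=\bar x$ and $\bar y_1=\bar y_2=\bar y$. Then $\bar z_1=\bar z_2=\bar z$. As $d_{\beta_0}(z_1,z_2)\preceq N$, it suffices to estimate the distance of the images in $\Han_{1,3}$, for which we keep the same letters. We use \eqref{eq:distance}.

In $S_{1,3}=\Sigma-p-\beta_0$, the curve $\beta_i$ bounds a disk containing $p$ and one other puncture. In particular, $\beta_1$ and $\beta_2$ intersect. The complement of this disk is the image of an embedding $\phi_i\colon S_{1,2}\to S_{1,3}$ which becomes isotopic to the identity when $p$ is forgotten. For $v\in W_i$, the curve system of $v$ has bounded intersection with $\beta_i$ and with the $\phi_i$-image of the curve system of $\bar v$. This holds by equivariance, as there are only two orbits of walls in the block.

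\emph{Distance in $K$.} The map $\phi_i$ induces a $\Delta$-equivariant order isomorphism from the poset $\cL$ of $S_{1,2}$ onto the set of curves in the poset of $S_{1,3}$ which cross no lift of $\beta_i$. By Lemma~\ref{lem:boundary}~iii) this set is closed under joins, so $\phi_i$ preserves joins. Let $e\leq e'$ be lifts of $\bar xa$ and $\bar ya$. By Lemmas~\ref{lem:median} and~\ref{lem:join}~ii), $\bar za$ has a lift of the form $e\vee\Delta^{-k}e'$.

By Lemma~\ref{lem:join}~iii) we have $\Delta^j\phi_1e\leq\phi_2e\leq\Delta^{j+r}\phi_1e$ for some $j$ and some $r\preceq N$. Forgetting $p$ shows that $j\leq 0\leq j+r$. Hence
\[ \Delta^{-r}\phi_1e\leq\phi_2e\leq\Delta^r\phi_1e. \]
The same holds for $e'$, and therefore for $e\vee\Delta^{-k}e'$. This gives $d_K(z_1a,z_2a)\preceq N$.

\emph{Avoidable domains.} We claim that for every avoidable $Y\subset S_{1,3}$,
\begin{equation}\label{eq:convex}
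d_Y(z_1,z_2)\leq\max\{d_Y(x_1,x_2),d_Y(y_1,y_2)\}+C
\end{equation}
with a uniform $C$. If $\beta_i$ cuts $Y$, then $\pi_Y(W_i)$ has bounded diameter. If it does not, then $Y$ is the annulus about $\beta_i$, or $Y=\phi_i(\bar Y)$ for an avoidable domain $\bar Y\subset S_{1,2}$. In either case $\pi_Y(z_i)$ is close to $\hull_Y\{x_i,y_i\}$, by the definition of $z_i$. This proves \eqref{eq:convex} if at least one of $\beta_1,\beta_2$ cuts $Y$.

Suppose that neither does. A non-annular avoidable domain in $S_{1,2}$ is the complement of a meridian, and $\beta_2$ cuts the $\phi_1$-image of any such domain. So $Y$ is the annulus about a curve $\gamma=\phi_1(\bar\gamma)=\phi_2(\bar\gamma)$. For both values of $i$, the difference $\tw_\gamma(z_i)-\tw_\gamma(x_i)$ is close to $\tw_{\bar\gamma}(\bar z)-\tw_{\bar\gamma}(\bar x)$. So $d_Y(z_1,z_2)$ is close to $d_Y(x_1,x_2)$, and \eqref{eq:convex} follows.

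Now apply \eqref{eq:distance} to $(x_1,x_2)$ and $(y_1,y_2)$ with threshold $R$, and to $(z_1,z_2)$ with threshold $R+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $x_0,\dots,x_L$ be an edge loop for a generating set consisting of the stable letter and generators of the vertex group. Its image in the tree is a closed edge path. So the occurrences of the stable letter can be paired, without crossings, such that paired letters traverse the same wall $W$ in opposite directions. Each pair spans an interval $I=[s,s']$ with $x_s,x_{s'}\in W$. Define the \emph{chord} of $I$ to be the path
\[ t\mapsto\med_W(x_s,x_{s'},x_t),\qquad t\in I. \]
It lies in $W$ and joins $x_s$ to $x_{s'}$, up to bounded error.

The chords cut the loop into loops each of which lies in a block. The outermost one has area $\preceq L^2$. Any other is bounded by the chord of an interval $I$, by the chords of the maximal intervals $I_1,\dots,I_r$ properly contained in $I$, and by the remaining edges of $I$. Let $I_1$ be the longest of these, and put $N=|I|-|I_1|$, or $N=|I|$ if $r=0$.

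Outside the two chord segments parametrized by $I_1$, this loop has length $\preceq N$. By Lemma~\ref{lem:walls}, the two segments stay at distance $\preceq N$ from each other in the block. So the loop can be cut into $\preceq|I|/N$ loops of length $\preceq N$. Its area is therefore at most a constant times
\[ N|I|\leq|I|^2-\sum_j|I_j|^2. \]
The sum of the right-hand sides over all $I$ telescopes and is at most $L^2$.
\end{proof}

\section{Waves and lengths in genus $2$}\label{sec:waves}

\subsection{The tree of meridional pants decompositions}
Put $Q=\Han_2$. Let $\CP$ be the graph whose vertices are the pants decompositions of $\Sigma$ into non-separating meridians, two of them being adjacent if they intersect in two points. An edge \emph{replaces} one curve, and the other two curves form its \emph{cut system}. For a non-separating meridian or a cut system $Z$, let $\CP(Z)$ be spanned by the vertices containing $Z$. A \emph{wave} with respect to a multicurve is an essential arc in its complement which returns to the same side of the same curve. We need the following results from \cite{HH3}, numbered as in the first arXiv version.
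\begin{enumerate}[(H1)]
\item The graph $\CP$ is a tree, and each $\CP(Z)$ is a subtree. The group $Q$ acts transitively on the vertices, with finitely many orbits of edges (Theorem~5.15, the proof of Corollary~5.18, and Lemma~6.1).
\item Let $Z$ be a cut system and $X\notin\CP(Z)$. Surgery of $Z$ along any wave of $X$ produces the same new curve $\delta$, and $Z\cup\delta$ is the vertex of $\CP(Z)$ nearest to $X$ (Corollary~4.4 and Propositions~5.13 and~5.14).
\item If $\alpha$ is a non-separating meridian, then $\pi_\alpha$ has bounded diameter on any geodesic which misses $\CP(\alpha)$ (Proposition~5.17).
\item The Dehn function of $Q$ is quadratic (Corollary~6.12).
\end{enumerate}

Fix a vertex $X_*$ and put $X(q)=qX_*$ for $q\in Q$. We say that $q$ lies \emph{over} $X(q)$. For $\mu$ we take the union of $X_*$ with a dual system as in \cite[Section~6]{HH3}. Thus $\mu$ is a filling system of six curves, each of which belongs to $X_*$ or to an adjacent vertex. Choose generators of $Q$ which move $X_*$ by at most one edge.

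The stabilizer of a vertex $X$ is virtually generated by the three twists about its curves. So for $q,q'$ over $X$ we have
\begin{equation}\label{eq:flat}
d(q,q')\preceq\sum_{\alpha\in X}d_\alpha(q,q').
\end{equation}
For $q\in Q$ choose $\gate_X(q)$ over $X$ such that $d_\alpha(\gate_X(q),q)$ is bounded for all $\alpha\in X$, with $\gate_{X(q)}(q)=q$. For a subtree $T$ put $\gate_T(q)=\gate_X(q)$, where $X$ is the vertex of $T$ nearest to $X(q)$. For a non-separating meridian $\beta$ we abbreviate $\gate_\beta=\gate_{\CP(\beta)}$. This map retracts $Q$ onto $Q_\beta=\{q\mid\beta\in X(q)\}$.

\begin{lemma}\label{lem:gates}
The maps $\gate_T$ are uniformly Lipschitz. If $X_0,\dots,X_r$ is the geodesic from $X(q)$ to $X(q')$, then
\[ r+\sum_id(\gate_{X_i}(q),\gate_{X_{i+1}}(q))\preceq d(q,q'). \]
\end{lemma}
\begin{proof}
Each $\gate_X$ is Lipschitz by \eqref{eq:flat}. If adjacent elements of $Q$ have different nearest vertices in $T$, then both lie over $T$ and are fixed by $\gate_T$. This proves the first claim.

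Suppose that the edge from $X_i$ to $X_{i+1}$ replaces $\alpha$ by $\alpha'$. Choose close elements $w,w'$ over $X_i,X_{i+1}$. After applying twists about the two common curves to both, their projections to these curves are close to those of $q$. By (H3), $d_{\alpha'}(w',q)$ and $d_\alpha(w,q')$ are bounded. By \eqref{eq:flat}, $w'$ is close to $\gate_{X_{i+1}}(q)$, and $d(w,\gate_{X_i}(q))\preceq d_\alpha(q,q')$. Each curve $\alpha$ is replaced at most once, so the estimate follows from (S1).
\end{proof}

\begin{lemma}\label{lem:wave}
Let $X\neq X(q)$, and suppose that the first edge from $X$ towards $X(q)$ replaces $\alpha$. If $\gamma\in q\mu$ does not belong to $X$, then every arc of $\gamma-X$ has an endpoint on $\alpha$.
\end{lemma}
\begin{proof}
Write $X=\{\alpha_1,\alpha_2,\alpha_3\}$. Both pairs of pants are bounded by all three curves. An outermost arc of intersection of the disks shows that $\gamma$ has a wave, say at $\alpha_1$. Then $i(\gamma,\alpha_1)>i(\gamma,\alpha_2)+i(\gamma,\alpha_3)$. So $\gamma$ has a wave at $\alpha_1$ in both pairs of pants, and each of its arcs has an endpoint on $\alpha_1$.

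The curve $\gamma$ belongs to a vertex $X'\neq X$ at distance at most one from $X(q)$. The geodesics from $X$ to $X'$ and to $X(q)$ have the same first edge. Surgery of $\{\alpha_1,\alpha_2\}$ along the wave gives $\alpha_3$. By (H2), this first edge does not lie in $\CP(\{\alpha_1,\alpha_2\})$. In the same way it does not lie in $\CP(\{\alpha_1,\alpha_3\})$. Hence $\alpha_1=\alpha$.
\end{proof}

\subsection{Lengths of segments}
Fix a hyperbolic metric on $\Sigma$, with universal cover $\HH^2$. A \emph{$\gamma$-line} is a lift of the simple closed geodesic $\gamma$, and a \emph{$q$-line} is a $\gamma$-line for some $\gamma\in q\mu$. Let $\Omega\subset\HH^2$ be the set of points which lie on no lift of any simple closed geodesic. For a geodesic segment $\sigma$ with endpoints in $\Omega$, let $\ell_\gamma(\sigma)$ and $\ell_q(\sigma)$ be the numbers of $\gamma$-lines and $q$-lines which cross it.

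At most six $q$-lines pass through any point. The $q$-lines cut $\HH^2$ into compact polygons with a bounded number of sides, and each side is at most one period of its line. Consequently:
\begin{equation}\label{eq:sides}
\parbox{0.85\textwidth}{If an open segment meets no $q$-line, then there is a bounded number of such sides, one of which is met transversely by any given geodesic crossing the segment.}
\end{equation}

The following is the main estimate. It allows us to change $q$ by a large amount while a given segment remains short.

\begin{proposition}\label{prop:short}
Let $\beta$ be a non-separating meridian and $m=\gate_\beta(q)$. If $\ell_q(\sigma)$ and $\ell_\beta(\sigma)$ are bounded, then so is $\ell_m(\sigma)$.
\end{proposition}
\begin{proof}
We may assume $q\notin Q_\beta$. Put $X=X(m)$, and suppose that $\ell_m(\sigma)$ is very large. Pass to an open subsegment which meets no $q$-line and no $\beta$-line, but still many $m$-lines. By \eqref{eq:sides} there are many lifts $\kappa_1,\dots,\kappa_{2N+1}$ of a single curve of $m\mu$ which cross this subsegment, in this order, and which all cross one side of a polygon. This side lies on a $\gamma$-line $\lambda$ with $\gamma\in q\mu$. As it is at most one period long, $\gamma$ intersects $m\mu$ many times. So $\gamma\notin X$.

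Whether lines cross or separate each other depends only on their endpoints at infinity. We may therefore argue in the hyperbolic metric obtained by applying $m$ to the fixed one. In this metric the geometry of $m\mu$ does not depend on $m$. Since $d_\alpha(\gamma,m)$ is bounded for each $\alpha\in X$ crossed by $\gamma$, the angles between $\gamma$ and $X$ are bounded below. A pair of pants carries only finitely many classes of simple arcs, so the arcs of $\gamma-X$ have bounded length. By Lemma~\ref{lem:wave}, each of them has an endpoint on $\beta$.

Thus $\lambda$ crosses a $\beta$-line $\tilde\beta$ at a definite angle, in a point $y$ close to $\lambda\cap\kappa_{N+1}$. Distinct $\kappa_i$ have distance bounded below. For large $N$, the lines $\kappa_1$ and $\kappa_{2N+1}$ are therefore far from $y$. Seen from $y$, they lie in narrow cones about the two directions of $\lambda$. Hence $\tilde\beta$ separates them. Back in the fixed metric, this means that $\tilde\beta$ crosses our subsegment, a contradiction.
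\end{proof}

It remains to find curves for which $\ell_\beta(\sigma)$ is bounded. Call $\beta$ a \emph{pivot} of a geodesic in $\CP$ if two consecutive edges have distinct cut systems whose common curve is $\beta$.

\begin{lemma}\label{lem:pivot}
Suppose that $\ell_q(\sigma)$ and $\ell_{q'}(\sigma)$ are bounded. Then there is a constant $C_0$, depending only on these bounds, with the following properties.
\begin{enumerate}[i)]
\item If $M$ is a multicurve, $\beta\in M$ and $\ell_\beta(\sigma)>C_0$, then $q\mu$ and $q'\mu$ have isotopic arcs in $\Sigma-M$ with an endpoint on $\beta$.
\item If $\beta$ is a pivot of the geodesic from $X(q)$ to $X(q')$, then $\ell_\beta(\sigma)\leq C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide $\sigma$ at the $q$-lines and $q'$-lines and apply \eqref{eq:sides}. If $\ell_\beta(\sigma)$ is large, we find a $q$-line and a $q'$-line which cross the same two $\beta$-lines. In between, both cross exactly those lifts of $M$ which separate the two $\beta$-lines. This gives i).

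In ii), let $X=\{\beta,\alpha,\alpha'\}$ be the vertex between the two edges. The edge towards $X(q)$ replaces $\alpha$, say, and the edge towards $X(q')$ replaces $\alpha'$. By Lemma~\ref{lem:wave}, a common arc of $q\mu$ and $q'\mu$ in $\Sigma-X$ joins $\alpha$ to $\alpha'$. Now apply i) with $M=X$.
\end{proof}

\section{A geometric model for $\Han_{2,1}$}\label{sec:model}

Let $\cE$ be the graph with vertex set $Q\times\Omega$ and two kinds of edges. We join $(q,u)$ to $(q',u)$ if $q$ and $q'$ are adjacent, and we join $(q,u)$ to $(q,u')$ if $\ell_q([u,u'])\leq 6$. We also regard $\ell_q$ as a pseudometric on $\Omega$. It is additive along hyperbolic segments.

\begin{proposition}\label{prop:model}
There is a quasi-isometry $\cE\to\Han_{2,1}$ which commutes with the projections to $Q$. The spaces $(\Omega,\ell_q)$ are uniformly hyperbolic, and for adjacent $q,q'$ the identity $(\Omega,\ell_q)\to(\Omega,\ell_{q'})$ is a uniform quasi-isometry.
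\end{proposition}
\begin{proof}
For equal or adjacent $q,q'$, let $C(q,q')$ be Sageev's cube complex dual to the family of all $q$-lines and $q'$-lines \cite{Sa}. Put $C(q)=C(q,q)$. Since $\mu$ fills, $\pi_1(\Sigma)$ acts properly and cocompactly on these complexes. They depend only on the endpoints of the lines. So the action of $\Han_{2,1}$ on $\partial\HH^2$ permutes them, with finitely many orbits. It follows that they are uniformly hyperbolic and that the restriction maps $C(q,q')\to C(q)$ are uniform quasi-isometries.

A point of $\Omega$ chooses a side of each line, and so defines a vertex of each complex. These vertices form a $\pi_1(\Sigma)$-invariant set, which is therefore uniformly coarsely dense. Their distance in $C(q)$ is $\ell_q$. This proves the second assertion.

Take the $1$-skeleta of all $C(q)$, and join vertices of $C(q)$ and $C(q')$ if they are restrictions of one vertex of $C(q,q')$. The group $\Han_{2,1}$ acts properly and cocompactly on the resulting connected graph. The natural map from $\cE$ to this graph is Lipschitz. By coarse density, every edge of the graph is close, inside the complexes $C(q)$, to the image of an edge of $\cE$. So the map is a quasi-isometry.
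\end{proof}

Two kinds of loops in $\cE$ can already be filled with quadratic area. For loops in a \emph{leaf} $Q\times\{u\}$ this is (H4). For loops in $Q_\beta\times\Omega$ it follows from Theorem~\ref{thm:E}, since this set corresponds to a set at bounded Hausdorff distance from a coset of $E$.

\subsection{Strips}

\begin{definition}
A \emph{strip} of length $N$ is a sequence $(q_k,q'_k,u_k)$, $0\leq k\leq N$, such that
\begin{enumerate}[i)]
\item $(q_k)$ and $(q'_k)$ are paths in $Q$,
\item the points $u_k\in\Omega$ lie in this order on a geodesic, possibly with repetitions,
\item for $\sigma_k=[u_k,u_{k+1}]$, both $\ell_{q_k}(\sigma_k)$ and $\ell_{q'_k}(\sigma_k)$ are bounded.
\end{enumerate}
Its \emph{widths} are the numbers $d_k=d(q_k,q'_k)$. Its \emph{area} is the area of the loop formed by the paths $(q_k,u_k)$ and $(q'_k,u_k)$, together with geodesics in the leaves of $u_0$ and $u_N$.
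\end{definition}

Our goal is the following.

\begin{proposition}\label{prop:strip}
Every strip has area $\preceq N+\sum_kd_k+d_N^2$.
\end{proposition}

Given a small $\epsilon>0$, we call a strip \emph{short} if $N\leq\epsilon d_0+1$.

\begin{lemma}\label{lem:cutting}
Suppose that each short substrip of a given strip has area $\preceq d^2$, where $d$ is its initial width. Then the given strip satisfies the estimate of Proposition~\ref{prop:strip}. In particular, the estimate holds if all $q_k,q'_k$ lie in one set $Q_\beta$.
\end{lemma}
\begin{proof}
Starting at index $i=0$, cut off a substrip of length $\lfloor\epsilon d_i\rfloor+1$, and repeat. Consecutive widths are close. For small $\epsilon$ we therefore have $d_k\geq d_i/2$ for $i\leq k\leq i+\epsilon d_i$. So the area of a piece is at most a constant times the sum of $d_k+1$ over these $k$. A last incomplete piece has area $\preceq d_N^2$.

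If the strip lies over $Q_\beta$, apply $\gate_\beta$ to the two closing geodesics of a short substrip. This costs area $\preceq d^2$ in the two leaves, and it gives a loop of length $\preceq d$ in $Q_\beta\times\Omega$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $\gamma$ be an essential simple closed curve. If $[u_0,u_N]$ crosses three $\gamma$-lines, then $d_\gamma(q_i,q'_j)\preceq N$ for all $i,j$.
\end{lemma}
\begin{proof}
Pass to the annular cover associated with the middle one of the three lines. The complete geodesic through the $u_k$ maps to an essential arc $f$. Let $\kappa_k$ be an essential arc which lifts a curve of $q_k\mu$, and orient all these arcs in the same direction across the annulus. Let $\theta_k$ be the algebraic intersection number of $\kappa_k$ with the image of $[u_0,u_k]$.

Appending $\sigma_k$ changes this number by at most $\ell_{q_k}(\sigma_k)$. The arcs $\kappa_k$ and $\kappa_{k+1}$ cross a bounded number of times, so their algebraic intersection numbers with any path in the annulus are close. Hence $|\theta_N|\preceq N$.

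The rest of $f$ comes from two rays, which lie in half-planes cut off by the two outer $\gamma$-lines. The translates of such a half-plane along the middle line are disjoint, and a geodesic crossing the middle line enters at most one of them. So $\kappa_N$ meets the image of each ray at most once, and its algebraic intersection number with $f$ is $\preceq N$ in absolute value. The same holds for $q'_N$. Thus $d_\gamma(q_N,q'_N)\preceq N$, and the lemma follows since $\pi_\gamma$ is Lipschitz.
\end{proof}

By inserting terms, we may assume in the proof of Proposition~\ref{prop:strip} that consecutive $q_k$ are equal or adjacent, and likewise for the $q'_k$. We make this assumption in the next lemma.

\begin{lemma}\label{lem:root}
Let $\epsilon$ be sufficiently small, and consider a strip with $N+1\leq 2\epsilon d_0$. After at most two further terms are inserted, it splits into at most three substrips with the following property. For each of them there is a non-separating meridian $\beta$ such that all its segments have bounded $\ell_\beta$, and such that $\CP(\beta)$ meets the geodesic from $X(q_0)$ to $X(q'_0)$.
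\end{lemma}
\begin{proof}
The vertices $X(q_k)$ form a subtree, and so do the $X(q'_k)$. Choose $i,j$ such that $X(q_i)$ and $X(q'_j)$ have minimal distance, and let $B$ be the geodesic between them. Unless $B$ is a single vertex, it is contained in the geodesic from $X(q_k)$ to $X(q'_k)$ for every $k$. Note that $d(q_i,q'_j)\geq d_0-2N$.

Call a curve $\gamma$ \emph{heavy} if $d_\gamma(q_i,q'_j)\geq C_1(N+1)$, for a large constant $C_1$. By Lemma~\ref{lem:crossing}, a heavy curve has $\ell_\gamma([u_0,u_N])\leq 2$. By (H3), a heavy non-separating meridian therefore serves as $\beta$ for the whole strip.

If $B$ is a single vertex, then one of its curves is heavy by \eqref{eq:flat}, provided $\epsilon$ is small. If $B$ has a pivot, we use it and apply Lemma~\ref{lem:pivot}~ii).

In the remaining case, all edges of $B$ have the same cut system $Z=\{\alpha,\beta\}$. If $\ell_\beta(\sigma_k)\leq C_0$ for all $k$, we are done. Otherwise, by Lemma~\ref{lem:pivot}~i), there is a $k$ such that $q_k\mu$ and $q'_k\mu$ have a common arc in the four-holed sphere $\Sigma-Z$. This arc misses exactly one essential curve $\delta\subset\Sigma-Z$, and $\delta$ is a meridian. The common arc bounds $d_Y(q_k,q'_k)$ for $Y=\Sigma-Z$, and also for the annuli about all curves in $\Sigma-Z$ other than $\delta$ \cite[Lemma~5.16]{HH3}. For every domain $Y$ cut by $Z$, the number $d_Y(q_i,q'_j)$ is bounded.

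The stabilizer of $Z$ in $\Mcg(\Sigma)$ is contained in $Q$ and is undistorted in $\Mcg(\Sigma)$. So we may estimate $d(q_i,q'_j)$ by (S1). Comparing with $(q_k,q'_k)$ gives
\[ d_0-2N\leq d(q_i,q'_j)\preceq N+\sum_{\gamma\in\{\alpha,\beta,\delta\}}d_\gamma(q_i,q'_j). \]
For small $\epsilon$, one of $\alpha,\beta,\delta$ is heavy. We are done unless this curve is $\delta$ and it is separating.

In that case $\alpha$ and $\beta$ lie on different sides of $\delta$, and $[u_0,u_N]$ crosses at most two $\delta$-lines. Cut the strip at points of $\Omega$ very near these crossings. Each piece then crosses no $\alpha$-line or no $\beta$-line, and we use $\alpha$ or $\beta$ accordingly.
\end{proof}

\begin{lemma}\label{lem:outer}
Consider a strip $(q_k,\gate_\beta(q_k),u_k)$ in which consecutive $q_k$ are equal or adjacent. If its length and all its widths are at most $d$, then its area is $\preceq d^2$.
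\end{lemma}
\begin{proof}
We define subtrees $\CP(\beta)=T_0\subset T_1\subset\cdots$ which exhaust $\CP$. Each component of $\CP-T_j$ has a vertex $X$ adjacent to a vertex $X'\in T_j$. If the geodesic from $X$ to $T_0$ has a pivot, let $\beta_X$ be the first one. Otherwise all its edges have the same cut system, and we let $\beta_X$ be a curve of it. In both cases $\beta_X\in X\cap X'$. To form $T_{j+1}$, add to $T_j$ the vertices of each component which contain its curve $\beta_X$.

Put $q_k^j=\gate_{T_j}(q_k)$. For each $j$ this is a path in $k$, by Lemma~\ref{lem:gates}. If $X(q_k)\in T_j$, then $q_k^j=q_k^{j+1}=q_k$. Otherwise $X(q_k)$ lies in the component of some $X$ as above, and
\[ q_k^j=\gate_{X'}(q_k)\in Q_{\beta_X},\qquad q_k^{j+1}=\gate_{\beta_X}(q_k)\in Q_{\beta_X}. \]
The curve $\beta_X$ belongs to $X(q_k^0)$, or it is a pivot of the geodesic from $X(q_k)$ to $X(q_k^0)$. So $\ell_{\beta_X}(\sigma_k)$ is bounded, in the second case by Lemma~\ref{lem:pivot}. By Proposition~\ref{prop:short}, $\ell_{q_k^{j+1}}(\sigma_k)$ is bounded. This argument uses only the two sides of the given strip. Hence $(q_k^{j+1},q_k^j,u_k)$ is a strip with constants independent of $j$.

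Let $d_k^j$ be its widths. By Lemma~\ref{lem:gates}, for each $k$ we have
\begin{equation}\label{eq:sum}
\sum_{j:\,X(q_k)\notin T_j}(1+d_k^j)\preceq d.
\end{equation}
The two sides of the $j$-th strip coincide outside the maximal intervals $I$ on which $X(q_k)\notin T_j$. On such an interval the strip lies over a single $Q_{\beta_X}$. At an endpoint of $I$ other than $0$ or $N$ its width is bounded. By Lemma~\ref{lem:cutting}, the contribution of $I$ to the area is at most a constant times $\sum_{k\in I}(1+d_k^j)$, with an additional term $(d_N^j)^2$ if $N\in I$.

By \eqref{eq:sum}, the total over all $j$ and $I$ is $\preceq Nd+d^2\preceq d^2$. These strips fill the given one, up to two loops in the leaves of $u_0$ and $u_N$. The latter have length $\preceq d$, again by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
By Lemma~\ref{lem:cutting} it suffices to fill a short strip with area $\preceq d_0^2$. If $\epsilon d_0<2$, its perimeter is bounded. Otherwise Lemma~\ref{lem:root} applies. Consider one of the resulting substrips, with its curve $\beta$, and put $m_k=\gate_\beta(q_k)$ and $m'_k=\gate_\beta(q'_k)$.

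By Proposition~\ref{prop:short}, the three sequences $(q_k,m_k,u_k)$, $(m_k,m'_k,u_k)$ and $(q'_k,m'_k,u_k)$ are strips. Since $\CP(\beta)$ meets the geodesic from $X(q_0)$ to $X(q'_0)$, Lemma~\ref{lem:gates} shows that all their widths are $\preceq d_0$. The middle strip has area $\preceq d_0^2$ by Lemma~\ref{lem:cutting}, and so do the other two by Lemma~\ref{lem:outer}. What remains are two loops of length $\preceq d_0$ in leaves.
\end{proof}

\subsection{Ladders}
The \emph{ladder} $\Lambda(u,u')$ is the subgraph of $\cE$ spanned by $Q\times([u,u']\cap\Omega)$. A path in it is \emph{monotone} if its second coordinate moves monotonically along $[u,u']$.

\begin{lemma}\label{lem:monotone}
Any two vertices $x=(q,u)$ and $x'=(q',u')$ are joined by a monotone edge path in $\Lambda(u,u')$ of length $\preceq d(x,x')$.
\end{lemma}
\begin{proof}
In each fiber $\{m\}\times\Omega$, project to a nearest point of $[u,u']\cap\Omega$ with respect to $\ell_m$. In hyperbolic spaces, such projections commute with quasi-isometries up to bounded error. By Proposition~\ref{prop:model} we obtain a Lipschitz retraction of $\cE$ onto the ladder, as in \cite{Mi}. Hence there is an edge path $(m_t,v_t)$ in the ladder from $x$ to $x'$ of length $\preceq d(x,x')$.

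Replace $v_t$ by the point among $v_0,\dots,v_t$ which is farthest from $u$. Each step of the new second coordinate is trivial or runs along a subsegment of $[v_t,v_{t+1}]$. So we still have an edge path, and it is monotone.
\end{proof}

\begin{theorem}\label{thm:genus2}
The group $\Han_{2,1}$ satisfies a quadratic isoperimetric inequality.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:triangles} twice, with the paths of Lemma~\ref{lem:monotone}.

First consider a triangle of perimeter $L$ whose corners lie in one ladder. It consists of two monotone paths with the same endpoints. Subdividing at the second coordinates of both paths turns it into a strip with $N\leq L$ and $d_0=d_N=0$. By Proposition~\ref{prop:strip} its area is $\preceq L^2$. Therefore all loops in ladders, and in bounded neighborhoods of ladders, have uniformly quadratic area.

Now consider any triangle of perimeter $L$, with corners $(q_i,u_i)$ for $i=1,2,3$. For $q\in Q$ let $c(q)\in\Omega$ be a point at bounded $\ell_q$-distance from all three segments $[u_i,u_j]$, and choose $c_{ij}(q)\in[u_i,u_j]\cap\Omega$ close to it. By Proposition~\ref{prop:model}, the map $s(q)=(q,c(q))$ is a Lipschitz section. By (H4), loops in $s(Q)$ have quadratic area.

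Follow the side $(m_t,v_t)$ from the $i$-th to the $j$-th corner. The point $v_t$ starts in $[u_i,c_{ij}(m_t)]$ and ends in $[c_{ij}(m_t),u_j]$. Whenever it passes from one of these segments to the other, $(m_t,v_t)$ is close to $s(m_t)$. Mark the first and the last point at which the side is close to the section in this way. Before the first mark, the side stays close to the other ladder at the $i$-th corner. After the last mark, it stays close to the other ladder at the $j$-th corner.

Join cyclically consecutive marks by paths of length $\preceq L$ in $s(Q)$. Since $s(Q)$ is close to all three ladders, this cuts the triangle into six loops close to ladders and one loop in $s(Q)$. Each has length $\preceq L$, so the area of the triangle is $\preceq L^2$.
\end{proof}

\subsection{Completing the proofs}
The groups $\Han_1$ and $\Han_{1,1}$ are virtually cyclic. So Theorems~\ref{thm:genus1} and~\ref{thm:genus2} prove Theorem~\ref{thm:quadratic}.

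\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i) was shown in Section~\ref{sec:exponential}. In the cases of ii), the group is virtually cyclic or it is the free group $\Han_{0,4}$.

In the remaining cases, \eqref{eq:spots} reduces the quadratic upper bound to $b=0$. In genus $0$ the handlebody group is the full pure mapping class group, and \cite{Mo1} applies. In genus $1$ and $2$ we use Theorem~\ref{thm:quadratic} and (H4). Finally, the twists about the spots and about a pants decomposition into meridians generate a free abelian group of rank $3g-3+n+2b\geq 2$. So the group is not hyperbolic, and its Dehn function is at least quadratic \cite{Gr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stabilizers}]
Suppose that $k$ disks cut the handlebody into pieces of genus $g_i$ with $s_i$ spots. A finite index subgroup of the stabilizer is obtained from $\prod_i\Han_{g_i}^{s_i}$ by identifying the twists about the two copies of each disk. It is thus a central extension of $\prod_i\Han_{g_i,s_i}$ by $\ZZ^k$. Each component of its Euler class is a sum of two of the bounded classes from \eqref{eq:capping}. Hence the stabilizer is quasi-isometric to $\ZZ^k\times\prod_i\Han_{g_i,s_i}$. It contains $\ZZ^2$, and the claim follows from Theorem~\ref{thm:main}.
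\end{proof}

\end{document}
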